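# Sharp Scaling of Range-Penalized Circuit Complexity across a Topological Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute Nielsen's circuit complexity between ground states of a Kitaev chain of $L$ sites when a coupling of range $r$ carries a penalty $r^{2\sigma}$. The minimum runs over all quadratic controls, with arbitrary dependence on position and time. Within a phase the complexity is of order $L$ for every $\sigma$. Between the trivial and topological phases it is of order $L$ for $\sigma<1/2$ and of order $L^2$ for $\sigma>1$. In the remaining range it is asymptotic to $\frac14L\ln L$ at $\sigma=1/2$ and to $A_\sigma L^{2\sigma}$ for $1/2<\sigma\le1$, with an explicit universal amplitude. We also determine the critical divergence of the complexity per site, and we extend the separation of phases to interacting controls and states. For a two-dimensional $p+ip$ superconductor the complexity is of order $L^2$ for $\sigma<1$ and $L^2\ln L$ at $\sigma=1$.

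---

Nielsen's geometric approach assigns a cost to each time-dependent control Hamiltonian. The complexity of a target state is the least cost of reaching it from a reference state [1]. For free fields and free fermions this minimum can be found when all quadratic couplings are equally expensive [2,3]. With a penalty on long-range couplings the metric is no longer bi-invariant, and an explicit geodesic need not be a shortest one.

Liu *et al.* [4] applied the unpenalized construction to the Kitaev chain [5]. They found that the derivative of the complexity diverges logarithmically at the transition, and that their optimal control is long-ranged when the two states lie in different phases. They left the problem with local controls open. Without a penalty the complexity stays extensive across the transition; see also Refs. [6,7].

The closest later work is by Jayarama and Svensson [8]. They introduced range penalties for the equivalent XY chain, using translation-invariant gates labeled by their range, and found that the complexity can then diverge at the transition. When all controls are allowed, such a calculation gives only an upper bound. Lower bounds are known for a different resource, the depth of strictly local circuits, which must be linear in $L$ in one [9] and two [10] dimensions. Free-fermion phases are also known to survive summable power-law couplings [11]. These results do not determine the penalized cost.

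Here we prove lower bounds that hold for every control, and we match them with explicit protocols. For $\sigma\ge1/2$ the phase is visible in how the complexity itself grows with $L$. The translation-invariant path of Refs. [4,8] is asymptotically optimal across the transition for $1/2\le\sigma\le1$, including its prefactor. For $\sigma>1$ it loses by a power of $L$. All proofs are in the Supplemental Material.

***The model.***—Consider a ring with an even number $L$ of sites and antiperiodic boundary conditions. Site $j$ carries Majorana operators $\alpha_j,\beta_j$. We list all of them as $\gamma_a$, with $\gamma_a$ on site $x_a$. With unit hopping, the Kitaev chain is

$$
\hat H=-\frac i2\sum_j\Big[\mu\,\alpha_j\beta_j+\tfrac{1+\Delta}2\,\alpha_j\beta_{j+1}+\tfrac{1-\Delta}2\,\alpha_{j+1}\beta_j\Big].\tag{1}
$$

Its ground state has covariance matrix $\Lambda_{ab}=\frac i2\langle[\gamma_a,\gamma_b]\rangle$ given by

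$$
\Lambda=\begin{pmatrix}0&V\\-V^T&0\end{pmatrix},\qquad V(k)=e^{2i\theta(k)},\qquad 2\theta(k)=\arg(\mu+\cos k+i\Delta\sin k),\tag{2}
$$

where $k\in(-\pi,\pi)$ runs over odd multiples of $\pi/L$.

The trivial phase is $|\mu|>1$. It contains the atomic state $\Omega$, with $i\alpha_j\beta_j=1$ and $\theta=0$. The topological phase is $|\mu|<1$, $\Delta\ne0$. It contains the dimer state $K$, with $i\alpha_j\beta_{j+1}=1$ and $\theta=k/2$. Our controls need not respect time reversal, so these are the only two phases.

A quadratic control is $\frac i4\sum_{ab}h_{ab}(s)\gamma_a\gamma_b$, with $h(s)$ real antisymmetric and $0\le s\le1$. It acts by $\dot\Lambda=[h,\Lambda]$. Using the chord distance $d_n=\frac L\pi|\sin\frac{\pi n}L|$, we assign it the cost

$$
\mathcal D_\sigma=\frac14\int_0^1\!ds\sum_{ab}w(x_a-x_b)\,h_{ab}(s)^2,\qquad w(n)=(1+d_n^2)^\sigma,\quad\sigma\ge0.\tag{3}
$$

The complexity $\mathcal C_\sigma(R,T)$ is the infimum of $\mathcal D_\sigma$ over controls that take the state $R$ exactly to $T$.

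The *straight path* changes $\theta$ by an odd function $\vartheta$ at a constant rate. Its cost is

$$
E_\sigma[\vartheta]=\frac L2\sum_{n=1}^{L-1}w(n)|\hat\vartheta_n|^2,\qquad\hat\vartheta_n=\frac1L\sum_k\vartheta(k)e^{ikn}.\tag{4}
$$

At $\sigma=0$ this equals $\sum_{k>0}\vartheta(k)^2$, the expression in Ref. [4].

***Complexity across the transition.***—We write $f\asymp g$ if $f/g$ stays between two positive constants as $L\to\infty$.

**Theorem 1.** *Let $R\neq T$ be gapped ground states of Eq. (1) at fixed couplings. If they lie in the same phase, then $\mathcal C_\sigma\asymp L$ for every $\sigma\geq0$. If they lie in different phases, then*

$$
\begin{aligned}
\mathcal C_\sigma&\asymp L, &&0\le\sigma<\tfrac12,\\
\mathcal C_\sigma&=(\tfrac14+o(1))\,L\ln L,&&\sigma=\tfrac12,\\
\mathcal C_\sigma&=(A_\sigma+o(1))\,L^{2\sigma},&&\tfrac12<\sigma\le1,\\
\mathcal C_\sigma&\asymp L^2,&&\sigma>1,
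\end{aligned}
\qquad\quad
A_\sigma=\frac{\pi^{3/2-2\sigma}\,\Gamma(\sigma-\frac12)}{8\,\Gamma(\sigma)}.\tag{5}
$$

The amplitudes do not depend on the couplings of either state. For example, $A_1=1/8$.

The lower bound uses a twist expectation value, whose sign is a familiar index of one-dimensional phases [12]. We prove a speed limit for it that involves only the commutator of the control with the twist. We then average over Möbius twists of all positions and widths. This average rebuilds the power-law penalty with no loss in the leading constant.

For $\sigma>1$ the straight path costs order $L^{2\sigma}$. The optimal order $L^2$ is reached by carrying a single Majorana mode around the ring.

***Critical behavior.***—The singularity at the phase boundary can also be found for the unrestricted minimum.

**Theorem 2.** *Let $0\le\sigma\le1$.*

*(a) For $\mu\ge1$ and every even $L$, the straight path from $\Omega$ is exactly optimal: $\mathcal C_\sigma(\Omega,T)=E_\sigma[\theta]$. For $\mu>1$,*

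$$
\lim_{L\to\infty}\frac{\mathcal C_\sigma(\Omega,T)}L=\frac1{16}\sum_{n\ge1}\frac{(1+n^2)^\sigma}{n^2}(r_+^n-r_-^n)^2,\qquad r_\pm=\frac{1\pm\Delta}{\mu+\sqrt{\mu^2+\Delta^2-1}}.\tag{6}
$$

*(b) Fix a gapped reference in either phase. Let the target approach $\mu=1$ within that phase, at fixed $\Delta>0$, and put $\xi=\Delta/|\mu-1|$. As $\xi\to\infty$, both the lower and the upper large-$L$ limit of $\mathcal C_\sigma/L$ are asymptotic to*

$$
\tfrac1{16}\ln\xi\quad(\sigma=\tfrac12),\qquad\qquad\tfrac1{16}\Gamma(2\sigma-1)\,(\xi/2)^{2\sigma-1}\quad(\tfrac12<\sigma\le1).\tag{7}
$$

The $\mu$ derivative of Eq. (6) behaves as $-\ln\xi/(8\Delta)$ at $\sigma=0$, which recovers the logarithm of Ref. [4]. For $0<\sigma\le1$ it behaves as $-\Gamma(2\sigma)(\xi/2)^{2\sigma}/(8\Delta)$. Theorem 2 shows that the divergence seen along the straight path [8] cannot be reduced by any other quadratic control.

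***Interacting controls and states.***—For $0\le m\le m_*=\lfloor\log_2L\rfloor$, define the level-$m$ *blocks* to be the arcs $\{i2^m+1,\dots,(i+2)2^m\}$ mod $L$, with $0\le i<n_m=\lceil L/2^m\rceil$. We now allow any control $\sum_BH_B(s)$, where $H_B$ is a parity-even Hermitian operator on the block $B$. Its cost is measured in operator norm:

$$
\mathcal D^{\rm int}_\sigma=\sum_m4^{\sigma m}\epsilon_m,\qquad\epsilon_m=\int_0^1\!ds\sum_{B\text{ of level }m}\|H_B(s)\|^2.\tag{8}
$$

Let $\mathcal C^{\rm int}_\sigma$ be the resulting complexity.

Call a family of states *trivial* (*topological*) if it is produced from $\Omega$ (from $K$) by a control whose block norms decay faster than any power of the block length, uniformly in $L$. This includes the gapped ground states of Eq. (1). By quasi-adiabatic continuation [13], it also includes every ground state joined to one of them by a smooth path of finite-range, parity-even Hamiltonians with a unique ground state and a uniform gap.

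**Theorem 3.** *Let $\sigma>1/2$. Between two trivial families, or two topological families, $\mathcal C^{\rm int}_\sigma=O(L)$. Between a trivial and a topological family,*

$$
\mathcal C^{\rm int}_\sigma\asymp L^{2\min(\sigma,1)}\qquad(\sigma\ne1).\tag{9}
$$

*At $\sigma=1$ it lies between constant multiples of $L^2/\ln^2L$ and $L^2$. For $\sigma\le1/2$, every pair of these states has $\mathcal C^{\rm int}_\sigma=O(L)$.*

The thresholds $\sigma=1/2$ and $\sigma=1$ therefore appear in the interacting geometry as well.

***Generalization to two dimensions.***—On an antiperiodic $L\times L$ torus, the $p+ip$ ground state has

$$
i\Lambda(\mathbf k)=\mathbf n(\mathbf k)\cdot\boldsymbol\tau,\qquad\mathbf n\propto(\Delta\sin k_x,\ \Delta\sin k_y,\ \mu+\cos k_x+\cos k_y),\qquad|\mathbf n|=1,\tag{10}
$$

with $\Delta\ne0$. Here $\tau_1,\tau_2$ are the real Pauli matrices and $\tau_3$ is the imaginary one, signed so that $\Omega$ has $\mathbf n=\mathbf e_3$. The Chern number is $\pm1$ for $0<|\mu|<2$ and vanishes for $\mu>2$. We use the cost (3) with $w=(1+d_{n_x}^2+d_{n_y}^2)^\sigma$.

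**Theorem 4.** *For $\mu>2$, $\mathcal C_\sigma(\Omega,T)\asymp L^2$ for every $\sigma\ge0$. For $0<|\mu|<2$,*

$$
\mathcal C_\sigma(\Omega,T)\asymp L^2\quad(\sigma<1),\qquad\qquad\mathcal C_1(\Omega,T)\asymp L^2\ln L.\tag{11}
$$

Since $\mathcal C_\sigma$ increases with $\sigma$, a nonzero Chern number makes this complexity superextensive exactly when $\sigma\ge1$. The logarithm is related to the divergent spread of translation-invariant Wannier functions [14]. Our lower bound assumes no translation invariance of the control.

***Conclusions and outlook.***—With a range penalty, the growth of Nielsen's complexity distinguishes the two phases of the Kitaev chain precisely when $\sigma\ge1/2$. We have found its order for every $\sigma$ and its leading constant for $1/2\le\sigma\le1$.

Three questions remain open: the constant multiplying $L^2$ for $\sigma>1$, the logarithmic gap in Theorem 3 at $\sigma=1$, and the exact order in two dimensions for $\sigma>1$.

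---

# Supplemental Material

Section I constructs the protocols, and Section II derives two speed limits. Sections III–VI prove Theorems 1–4 in turn.

Throughout, $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and $c,C$ are positive constants independent of $L$. The matrix $O(s)$ solves $\dot O=hO$ with $O(0)=1$. The projector $P=(1+i\Lambda)/2$ evolves as $P(s)=O(s)P(0)O(s)^T$.

## I. Protocols and reduction to two reference states

Reversing a control preserves its cost. Two controls of costs $D$ and $D'$ can be run consecutively, in time fractions proportional to $\sqrt D$ and $\sqrt{D'}$, at total cost $(\sqrt D+\sqrt{D'})^2$. Hence $\sqrt{\mathcal C_\sigma}$ and $\sqrt{\mathcal C_\sigma^{\rm int}}$ obey the triangle inequality.

For odd $\vartheta$, let $A$ be the real antisymmetric matrix with symbol $i\vartheta(k)$. The control $h=\mathrm{diag}(A,-A)$ sends $V$ to $e^AVe^A=e^{2i\vartheta}V$, and its cost is Eq. (4). If $\vartheta$ is periodic and real analytic, then $A_{jl}$ decays exponentially in the ring distance, uniformly in $L$. In that case $E_\sigma[\vartheta]=O(L)$ for every $\sigma$.

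Two further operations cost $O(L)$:

- The on-site rotation $\alpha_j\to\beta_j$, $\beta_j\to-\alpha_j$ reverses the sign of $\Delta$.
- Rotations by $\pi$ in the planes $(\alpha_{2j-1},\beta_{2j})$ reverse the sign of $\mu$.

For $\mu>1$, the function $\theta$ is odd, periodic and analytic. For $|\mu|<1$ and $\Delta>0$, the same is true of $\theta-k/2$. Every gapped ground state is therefore within distance $O(\sqrt L)$ of $\Omega$ or of $K$, according to its phase.

Since $\|[h,\Lambda]\|_2\le2\|h\|_2$, distinct ground states satisfy

$$
\mathcal C_\sigma\ge\tfrac1{16}\|\Lambda_T-\Lambda_R\|_2^2\ge cL.\tag{S1}
$$

This proves the same-phase part of Theorem 1. For different phases it gives

$$
\sqrt{\mathcal C_\sigma(R,T)}=\sqrt{\mathcal C_\sigma(\Omega,K)}+O(\sqrt L).\tag{S2}
$$

The straight path from $\Omega$ to $K$ has $\vartheta=k/2$. Under $k\to k+2\pi/L$ this function increases by $\pi/L$, with an additional jump $-\pi$ at one momentum. Fourier transformation gives $|1-e^{2\pi in/L}|\,|\hat\vartheta_n|=\pi/L$ for $n\not\equiv0$, that is, $|\hat\vartheta_n|=1/(2d_n)$. Thus

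$$
E_\sigma[k/2]=\frac L8\sum_{n=1}^{L-1}\frac{(1+d_n^2)^\sigma}{d_n^2}.\tag{S3}
$$

This is $O(L)$ for $\sigma<1/2$ and $\frac14L\ln L+O(L)$ for $\sigma=1/2$. For $\sigma>1/2$, convergence of the Riemann sum gives

$$
E_\sigma[k/2]\sim\tfrac18\pi^{1-2\sigma}L^{2\sigma}\int_0^\pi(\sin x)^{2\sigma-2}dx=A_\sigma L^{2\sigma}.
$$

For $\sigma>1$ we use a *sequential protocol*. For $j=1,\dots,L-1$ in order, apply the quarter turn $(\alpha_j,\alpha_{j+1})\to(\alpha_{j+1},-\alpha_j)$, each in time $1/(L-1)$. Since $L$ is even, the product is the antiperiodic shift, which takes $\Omega$ to $K$. The cost is $\frac{\pi^2}8w(1)(L-1)^2$. All upper bounds in Theorem 1 follow.

## II. Two speed limits

A *twist* $u$ is the diagonal unitary that multiplies both Majorana components on site $j$ by a phase $u_j$. It satisfies

$$
\|[u,h]\|_2^2=\sum_{ab}|u_{x_a}-u_{x_b}|^2h_{ab}^2.\tag{S4}
$$

We attach two quantities to a twist and a Gaussian state.

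The first is $\delta_u$, the root sum of squares of the principal angles between $P$ and $uPu^\dagger$. It is their geodesic distance in the Grassmannian with line element $\|dP\|_2/\sqrt2$ [15].

For the second, let the $L$ columns of $W$ be an orthonormal basis of the range of $P$, and put

$$
F_u=\frac{\det(W^\dagger uW)}{\prod_ju_j},\qquad\Theta_u=\arccos F_u\in[0,\pi].\tag{S5}
$$

Clearly $|F_u|\le1$. To see that $F_u$ is real, note that $\bar P=1-P$, so $Y=(W,\bar W)$ is unitary. The unitary $Y^\dagger uY$ has diagonal blocks $X=W^\dagger uW$ and $X^T$. Jacobi's complementary minor identity gives $\det X=\det u\cdot\overline{\det X}$. Since $\det u=(\prod_ju_j)^2$, this says $F_u=\bar F_u$.

**Lemma.** *For any control taking $R$ to $T$, and for $\Phi=\delta_u$ or $\Phi=\Theta_u$,*

$$
\int_0^1\|[u,h]\|_2^2\,ds\ge2\,[\Phi(T)-\Phi(R)]^2.\tag{S6}
$$

*Proof.* By Cauchy–Schwarz, it suffices to show that $\Phi$ changes at a rate of at most $\|[u,h]\|_2/\sqrt2$. For anti-Hermitian $g$ and any projector $Q$,

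$$
\|[g,Q]\|_2^2=2\|(1-Q)gQ\|_2^2\le\|g\|_2^2.\tag{S7}
$$

For $\delta_u$, conjugate both projectors by $O^T$. The first becomes the constant $P(0)$. The second becomes $\tilde uP(0)\tilde u^\dagger$, with $\tilde u=O^TuO$. It moves with the generator $O^T(uhu^\dagger-h)O$, whose norm is $\|[u,h]\|_2$. Equation (S7) gives the claimed rate.

For $\Theta_u$ we adapt the usual Fubini–Study speed limit [16]. Let $\Psi$ be the Slater determinant of the columns of $O(s)W(0)$, in the $L$-fold exterior power of $\mathbb C^{2L}$. Let $\hat U$ be the unitary induced by $u$, divided by $\prod_ju_j$. Then

$$
F_u=\langle\Psi|\hat U|\Psi\rangle,\qquad\dot F_u=\langle\Psi|\hat U\hat g|\Psi\rangle,
$$

where $\hat g$ is the second quantization of $g=h-u^\dagger hu$. Decompose

$$
\hat g\Psi=\mathrm{tr}(Pg)\,\Psi+\Psi_\perp,\qquad\|\Psi_\perp\|=\|(1-P)gP\|_2 .
$$

The first term contributes $F_u\,\mathrm{tr}(Pg)$ to $\dot F_u$. This is imaginary while $\dot F_u$ is real, so it drops out on taking real parts. The component of $\hat U^\dagger\Psi$ orthogonal to $\Psi$ has norm $\sqrt{1-F_u^2}$. Hence $|\dot F_u|\le\sqrt{1-F_u^2}\,\|g\|_2/\sqrt2$, which is the claimed rate for $\arccos F_u$. ∎

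## III. Lower bounds across the transition

By Eqs. (S1) and (S2), it remains to bound $\mathcal C_\sigma(\Omega,K)$ from below for $\sigma\ge1/2$. Put $z_j=e^{2\pi ij/L}$ and consider the Möbius twists

$$
u_j=\frac{z_j-\zeta}{1-\bar\zeta z_j},\qquad\zeta=\rho e^{i\varphi},\qquad0\le\rho\le\rho_0=1-\frac{\ln L}L.\tag{S8}
$$

The phase of this map increases around the circle, and its derivative is the Poisson kernel

$$
p_\rho(x)=\frac{1-\rho^2}{|1-\rho e^{ix}|^2}\le\frac2{1-\rho}.
$$

The phase increments $\eta_j$ from $u_j$ to $u_{j+1}$ therefore satisfy $0<\eta_j\le4\pi/\ln L$ and $\sum_j\eta_j=2\pi$.

In the state $\Omega$ we can take $W^\dagger uW=\mathrm{diag}(u_j)$, so $\Theta_u(\Omega)=0$. In the state $K$ each column of $W$ has equal weight on two neighboring sites, so

$$
F_u(K)=\prod_j\frac{u_j+u_{j+1}}{2u_j}=-\prod_j\cos\frac{\eta_j}2.
$$

Since $1-F_u(K)^2\le\sum_j\eta_j^2/4\le2\pi^2/\ln L$, we have $\Theta_u(K)=\pi-o(1)$. The Lemma gives, uniformly over the family (S8),

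$$
\int_0^1\!ds\sum_{ab}|u_{x_a}-u_{x_b}|^2h_{ab}^2\ge2\pi^2-o(1).\tag{S9}
$$

Write $y=|z_j-z_l|^2=(2\pi d_{j-l}/L)^2$. For $\sigma\ge1$, take $\rho=0$ and use $w(n)\ge d_n^2$. This gives $\mathcal D_\sigma\ge(\frac18-o(1))L^2$, as required.

For $1/2\le\sigma<1$, start from the identity

$$
|u_j-u_l|^2=y\;p_\rho\!\left(\tfrac{2\pi j}L-\varphi\right)p_\rho\!\left(\tfrac{2\pi l}L-\varphi\right).
$$

The convolution of $p_\rho$ with itself is $p_{\rho^2}$. Averaging over $\varphi$ therefore gives

$$
\int_0^{2\pi}\frac{d\varphi}{2\pi}|u_j-u_l|^2=\frac{(1-\rho^4)\,y}{(1-\rho^2)^2+\rho^2y}=\sqrt{t(t+4)}\,\frac y{y+t},\qquad t=(\rho^{-1}-\rho)^2.\tag{S10}
$$

The allowed radii cover all $t\ge t_0$, where $t_0\sim(2\ln L/L)^2$. Now use

$$
w(j-l)\ge\Big(\frac L{2\pi}\Big)^{2\sigma}y^\sigma,\qquad y^\sigma=\frac{\sin\pi\sigma}\pi\int_0^\infty\frac y{y+t}\,t^{\sigma-1}dt.
$$

Discarding $t<t_0$ and inserting Eqs. (S9) and (S10), we obtain

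$$
\mathcal D_\sigma\ge\frac{2\pi^2-o(1)}4\Big(\frac L{2\pi}\Big)^{2\sigma}\frac{\sin\pi\sigma}\pi\int_{t_0}^\infty\frac{t^{\sigma-3/2}}{\sqrt{t+4}}\,dt.\tag{S11}
$$

At $\sigma=1/2$ the integral is $(1+o(1))\ln L$, so the bound is $(\frac14-o(1))L\ln L$.

For $1/2<\sigma<1$ the integral tends to $4^{\sigma-1}\Gamma(\sigma-\frac12)\Gamma(1-\sigma)/\sqrt\pi$. Using $\Gamma(\sigma)\Gamma(1-\sigma)=\pi/\sin\pi\sigma$, the bound becomes $(A_\sigma-o(1))L^{2\sigma}$. Both bounds match Eq. (S3), which completes the proof of Theorem 1. ∎

## IV. Exact optimality and the critical divergence

For $0\le\sigma\le1$ there are weights $\lambda_q\ge0$, indexed by multiples $q$ of $2\pi/L$, such that

$$
w(n)-\delta_{n,0}=\sum_q\lambda_q|1-e^{iqn}|^2.\tag{S12}
$$

To see this, write the left side as $(1-\delta_{n,0})+(w(n)-1)$. The first term has this form with equal weights $1/(2L)$. The second vanishes at $\sigma=0$ and is a multiple of $|1-e^{2\pi in/L}|^2$ at $\sigma=1$. For $0<\sigma<1$,

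$$
w(n)-1=\frac\sigma{\Gamma(1-\sigma)}\int_0^\infty(1-e^{-td_n^2})\,e^{-t}t^{-1-\sigma}dt.
$$

The function $e^{-td_n^2}$ is a positive multiple of $e^{a\cos(2\pi n/L)}$ with $a>0$. It is therefore even with nonnegative Fourier coefficients, so $1-e^{-td_n^2}$ has the required form.

Now take the twists $u_j=e^{iqj}$. For a state of the form (2), the range of $P(k)$ is spanned by $(e^{i\theta},-ie^{-i\theta})/\sqrt2$. Two such vectors have overlap $\cos(\theta-\theta')$. Writing $\langle x\rangle$ for the distance from $x$ to $\pi\mathbb Z$, we get $\delta_u^2=\sum_k\langle\theta(k+q)-\theta(k)\rangle^2$. Define

$$
G[\theta]=\frac12\sum_q\lambda_q\sum_k\langle\theta(k+q)-\theta(k)\rangle^2.
$$

Sum Eq. (S6) with the weights $\lambda_q/4$ and apply the reverse triangle inequality. This gives

$$
\sqrt{\mathcal C_\sigma(R,T)}\ge\Big|\sqrt{G[\theta_T]}-\sqrt{G[\theta_R]}\Big|.\tag{S13}
$$

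By Parseval's identity and Eq. (S12), $E_\sigma[\vartheta]$ is the same expression as $G[\vartheta]$ with $\langle\cdot\rangle$ replaced by $|\cdot|$. Hence $G[\vartheta]\le E_\sigma[\vartheta]$, with equality whenever $|\vartheta|\le\pi/4$.

*Proof of Theorem 2(a).* For $\mu\ge1$ we have $\mu+\cos k>0$ at every allowed momentum, so $|\theta|<\pi/4$. Since $G[0]=0$, Eq. (S13) gives $\mathcal C_\sigma(\Omega,T)\ge E_\sigma[\theta]$. The straight path attains this value.

Next, we have the factorization

$$
\mu+\cos k+i\Delta\sin k=\tfrac12\big(\mu+\sqrt{\mu^2+\Delta^2-1}\big)(1+r_+e^{ik})(1+r_-e^{-ik}).\tag{S14}
$$

For $\mu>1$ we have $|r_\pm|<1$, and expanding the logarithm gives

$$
\theta(k)=\sum_{n\ge1}(-1)^{n+1}\frac{r_+^n-r_-^n}{2n}\sin nk.
$$

Inserting this in Eq. (4) proves Eq. (6). The derivative asymptotics in the main text follow from $\partial_\mu\ln|r_\pm|=-(\mu^2+\Delta^2-1)^{-1/2}$ and the estimate (S15) below. ∎

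*Proof of Theorem 2(b).* By Section I we may take the reference to be $\Omega$ or $K$, with angle $\theta_0=0$ or $k/2$. Put $r=\min(r_+,1/r_+)$, so that $1-r\sim1/\xi$. On either side of the transition, Eq. (S14) gives

$$
\theta_T=\theta_0\pm\vartheta_1+\vartheta_2,\qquad\vartheta_1=\tfrac12\arg(1+re^{ik}),\qquad\vartheta_2=\tfrac12\arg(1+r_-e^{-ik}).
$$

We need three facts:

- $|r_-|$ stays bounded away from 1, so $E_\sigma[\vartheta_2]=O(L)$ uniformly in $\xi$.
- $\langle q/2\rangle\le\frac\pi4|1-e^{iq}|$, so $G[\theta_0]\le\frac{\pi^2}{32}w(1)L$.
- $|\vartheta_1|<\pi/4$, so $G[\vartheta_1]=E_\sigma[\vartheta_1]$.

The function $\sqrt G$ is subadditive. Equation (S13) and the straight path therefore give, uniformly in $\xi$,

$$
\sqrt{\mathcal C_\sigma}=\sqrt{E_\sigma[\vartheta_1]}+O(\sqrt L).
$$

As $L\to\infty$, $E_\sigma[\vartheta_1]/L$ tends to $\frac1{16}\sum_{n\ge1}(1+n^2)^\sigma r^{2n}/n^2$. Finally, as $r\to1$,

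$$
\sum_{n\ge1}n^{\nu-1}r^{2n}\sim\begin{cases}\ln\xi,&\nu=0,\\ \Gamma(\nu)(\xi/2)^\nu,&\nu>0.\end{cases}\tag{S15}
$$

Taking $\nu=2\sigma-1$ gives Eq. (7). ∎

## V. Interacting controls

*Upper bounds.* A control with $\|H_B\|\le C2^{-\sigma m}$ at every level $m$ costs $O(L)$, since $n_m\le2L/2^m$. This proves the same-phase statement and reduces the rest to the pair $\Omega,K$.

Every arc of at most $2^m+1$ sites lies in a level-$m$ block. The exponentially decaying controls of Section I thus have rapidly decaying block norms. This confirms that the ground states of Eq. (1) belong to the stated families.

A top-level block covers the whole ring. Two states of equal parity can be rotated into each other by an even operator of norm at most $\pi/2$, at cost $O(L^{2\sigma})$. The sequential protocol uses only level 0 and costs $O(L^2)$.

*An obstruction.* Let $L\ge12$, and let the propagator $U$ take $\Omega$ to $K$. As in Ref. [9], we use a string operator. With $x=1$ and $y=L/2+1$, put

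$$
S=\prod_{j=x}^{y-1}i\alpha_j\beta_{j+1},\qquad SK=K.
$$

Up to a phase, $S$ is $\alpha_x\beta_y$ times the parity of the sites between $x$ and $y$. It therefore commutes with every even operator on an arc that avoids $x$ and $y$.

Let $J$ be the set of sites closer to $y$ than to $x$, and let $\Pi$ be its parity operator. Then $\Pi S\Pi=-S$ and $\Pi\Omega=\pm\Omega$. The propagator $U'=\Pi U\Pi$ is generated by $H_B'=\Pi H_B\Pi$. Taking expectation values in $\Omega$ shows that

$$
\|U^\dagger SU-U'^\dagger SU'\|\ge2.\tag{S16}
$$

Moreover, $H_B'=H_B$ unless $B$ meets both $J$ and its complement.

Define the height of a site as its ring distance from $\{x,y\}$, and the *top* of a block as the largest height in it. A block that meets both $J$ and its complement has top at least $L/4-1\ge L/6$.

*Expansion.* We adapt the multiscale resummation of Chen and Lucas [17] to the quadratic cost. Expand both operators in Eq. (S16) in absolutely convergent Dyson series. A term is a nested commutator labeled by a word $B_1,B_2,\dots$, with times $1>s_1>s_2>\dots>0$. It vanishes unless each $B_i$ meets $\{x,y\}\cup B_1\cup\dots\cup B_{i-1}$.

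Call a level-$m$ letter a *record* if its top exceeds the tops of all earlier level-$m$ letters. In a nonvanishing word, the greatest height reached so far can increase only at a record. At level $m$ it increases by at most $2^{m+1}$. Choose integers $N_m\ge1$ with

$$
\sum_m2^{m+1}(N_m-1)<L/6.\tag{S17}
$$

Let $\mathcal E_m$ be the set of words with at least $N_m$ records of level $m$. A word that contributes to the difference in Eq. (S16) must reach height $L/6$, so it lies in $\bigcup_m\mathcal E_m$.

Fix a nonempty set $\mathcal M$ of levels. In each word of $\bigcap_{m\in\mathcal M}\mathcal E_m$, mark the first $N_m$ records of every level $m\in\mathcal M$. Fix the marked blocks and their times. Between consecutive marks, the unmarked letters then range freely over a fixed set of blocks:

- For a level in $\mathcal M$ whose marks are incomplete, the allowed blocks are those with top at most that of its latest mark. None is allowed before its first mark.
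- For every other level, all blocks are allowed.

Summing over the unmarked letters gives Heisenberg evolution under a Hermitian Hamiltonian, which preserves the norm. Each marked letter contributes at most $2\|H_B(s)\|$. After summing over the marks, the total has norm at most $\prod_{m\in\mathcal M}a_m$, where

$$
a_m=\sum_{B_1,\dots,B_N}\int_{1>s_1>\dots>s_N>0}\prod_{i=1}^N2\|H_{B_i}(s_i)\|\,ds_i,\qquad N=N_m.
$$

This sum runs over level-$m$ blocks with strictly increasing tops.

Inclusion–exclusion over $\mathcal M$, applied to both series, bounds the left side of Eq. (S16) by $2[\prod_m(1+a_m)-1]$. Consequently

$$
\sum_ma_m\ge\ln2.\tag{S18}
$$

There are at most $\binom{n_m}N$ admissible sequences of blocks, and the time simplex has volume $1/N!$. Cauchy–Schwarz gives

$$
a_m\le2^N\left[\binom{n_m}N\frac1{N!}\right]^{1/2}\left[\frac{\epsilon_m^N}{N!}\right]^{1/2}\le\left(\frac{4e^3n_m\epsilon_m}{N^3}\right)^{N/2}.\tag{S19}
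$$

*Choice of $N_m$.* Put $Z=\sum_m(4^m\epsilon_m)^{1/3}$, which is positive, and set

$$
N_m=\Big\lceil\frac{c_mL}{2^m}\Big\rceil,\qquad c_m=\frac1{40}\left[\frac{(4^m\epsilon_m)^{1/3}}Z+\frac1{(m_*-m+1)^2}\right].
$$

Since $2\sum_mc_m\le(1+\pi^2/6)/20<1/6$, condition (S17) holds.

The first term of $c_m$ turns Eq. (S19) into $a_m\le b^{N_m/2}$, with $b=8e^340^3Z^3/L^2$. The second term gives $N_{m_*-p}\ge\nu_p=\lceil2^p/(40(p+1)^2)\rceil$. For $b<1$ we thus have

$$
\sum_ma_m\le\sum_{p\ge0}b^{\nu_p/2}.
$$

The right side does not depend on $L$ and tends to zero with $b$. Equation (S18) therefore forces $Z^3\ge cL^2$. By Hölder's inequality,

$$
cL^2\le Z^3\le\mathcal D_\sigma^{\rm int}\Big(\sum_{m=0}^{m_*}2^{(1-\sigma)m}\Big)^2.
$$

The last sum is $O(L^{1-\sigma})$ for $\sigma<1$, $O(\ln L)$ for $\sigma=1$, and $O(1)$ for $\sigma>1$. This proves Theorem 3. ∎

## VI. The $p+ip$ superconductor

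*Upper bounds.* Write $\mathbf n=(\mathbf e\sin2\theta,\cos2\theta)$, where $\mathbf e$ is a planar unit vector and $0\le\theta\le\pi/2$. The constant control

$$
h(\mathbf k)=-i\theta\,(\mathbf e_3\times\mathbf e)\cdot\boldsymbol\tau
$$

takes $\Omega$ to the target. It is anti-Hermitian and obeys $h(-\mathbf k)=\overline{h(\mathbf k)}$, so it is real antisymmetric in position space. It is smooth wherever $\mathbf n\ne-\mathbf e_3$. For $\mu>2$ this holds everywhere, and the cost is $O(L^2)$ for every $\sigma$.

For $0<|\mu|<2$, the singular points $\mathbf k_*$ belong to $\{0,\pi\}^2$, which the antiperiodic grid avoids. Near them $h$ is bounded and $\|\nabla h\|\le C/|\mathbf k-\mathbf k_*|$.

Let $\mathbf q$ be a multiple of $2\pi/L$ along a coordinate axis, with $2\pi/L\le q\le\pi$. The $O(L^2q^2)$ momenta within $2q$ of a singular point each contribute $O(1)$ to the sum below. Applying the gradient bound to the others, we obtain

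$$
\sum_{ab}|1-e^{i\mathbf q\cdot(\mathbf x_a-\mathbf x_b)}|^2h_{ab}^2=\sum_{\mathbf k}\|h(\mathbf k+\mathbf q)-h(\mathbf k)\|_2^2\le CL^2q^2\ln\frac{2\pi}q.\tag{S20}
$$

Taking $q=2\pi/L$ along each axis gives $\mathcal D_1=O(L^2\ln L)$.

Taking $q\asymp2^{-p}$ bounds the sum of $h_{ab}^2$ over separations in $[2^p,2^{p+1})$ along that axis by $CL^24^{-p}(p+1)$. Summing these shells with weights $4^{\sigma p}$ gives $\mathcal D_\sigma=O(L^2)$ for $\sigma<1$. The matching lower bounds of order $L^2$ follow as in Eq. (S1).

*The logarithmic lower bound.* Let $0<|\mu|<2$. Take any control that prepares the target, and write $O=O(1)$ and $P=OP_0O^T$, with $P_0$ the projector of $\Omega$. Define the twists

$$
u=e^{2\pi ix/L},\qquad v=e^{2\pi iy/L}.
$$

Let $1\le m\le\kappa L$, where $\kappa$ is a small constant depending on the target, and put $q=2\pi m/L$.

On the range of $P_0$, the restrictions $U_0,V_0$ of $u^m,v^m$ are commuting unitaries. Let $U_1,V_1$ be the unitary polar factors of $P_0O^Tu^mOP_0$ and $P_0O^Tv^mOP_0$. We compare the two pairs through the Bott winding number [18].

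The two compressions are unitarily equivalent, as a pair, to $Pu^mP$ and $Pv^mP$. These shift the Bloch momentum by $q$ and multiply by an overlap of modulus $1-O(q^2)$. So $U_1$ and $V_1$ differ from the compressions by $O(q^2)$ in operator norm.

The group commutator $X=U_1V_1U_1^\dagger V_1^\dagger$ is diagonal in the Bloch basis. Its eigenphases are plaquette Berry phases, equal to $q^2\mathcal B(\mathbf k)+O(q^3)$, where $\mathcal B$ is the Berry curvature and $|\int\mathcal B\,d^2k|=2\pi$. Summing over the $L^2$ momenta gives, for small $\kappa$,

$$
\|X-1\|\le\tfrac12,\qquad|\mathrm{tr}\log X|=2\pi m^2(1+O(q))\ge\pi m^2.\tag{S21}
$$

Write $U_1=e^{iA}U_0$ and $V_1=e^{iA'}V_0$, with $A,A'$ Hermitian of norm at most $\pi$. Let $N$ and $N'$ count their eigenvalues of modulus greater than $1/4$. Shrink all their other eigenvalues continuously to zero.

Each unitary moves by at most $1/4$, so $\|X-1\|\le3/2$ throughout. The principal logarithm of $X$ is then continuous. Its trace lies in $2\pi i\mathbb Z$ because $\det X=1$, so the trace is constant.

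At the end of the deformation, the pair differs from the commuting pair $U_0,V_0$ by matrices of ranks at most $N$ and $N'$. Then $X-1$ has rank at most $2(N+N')$, and $|\mathrm{tr}\log X|\le2\pi(N+N')$. Equation (S21) implies $\max(N,N')\ge m^2/4$.

Suppose $N\ge m^2/4$; the other case is the same with $v$ in place of $u$. Then $U_1-U_0$ has $N$ singular values greater than $2\sin\frac18>\frac15$. It differs by $O(q^2)$ from $P_0(O^Tu^mO-u^m)P_0$. For small $\kappa$, the commutator $[O,u^m]$ therefore has at least $m^2/4$ singular values greater than $1/6$.

The sum of the $\nu$ largest singular values is a unitarily invariant norm $\|\cdot\|_{(\nu)}$. Telescoping gives

$$
\|[O,u^m]\|_{(\nu)}\le m\,\|[O,u]\|_{(\nu)}.
$$

Let $t_i$ be the sum of the $i$th largest singular values of $[O,u]$ and of $[O,v]$. Given $\nu\le\kappa^2L^2/9$, choose $m=\lceil2\sqrt\nu\rceil\le3\sqrt\nu$. The preceding bounds give

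$$
\frac1\nu\sum_{i\le\nu}t_i\ge\frac1{6m}\ge\frac1{18\sqrt\nu}.
$$

Hardy's inequality, $\sum_\nu\big(\frac1\nu\sum_{i\le\nu}t_i\big)^2\le4\sum_it_i^2$, now yields $\sum_it_i^2\ge c\ln L$.

Finally, differentiating $O^TuO$ along the protocol shows that $\|[O,u]\|_2\le\int_0^1\|[h,u]\|_2\,ds$, and likewise for $v$. By Eq. (S4),

$$
c\ln L\le\sum_it_i^2\le2\int_0^1\big(\|[h,u]\|_2^2+\|[h,v]\|_2^2\big)\,ds\le8\Big(\frac{2\pi}L\Big)^2\mathcal D_1.
$$

Hence $\mathcal D_1\ge cL^2\ln L$ for every control, which completes the proof of Theorem 4. ∎
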